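\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{num}[subsubsection]{$\!\!$}
\newtheorem{bignum}[subsection]{$\!\!$}
\newenvironment{stat}[1]{\begin{num}{\bf #1.}}{\end{num}}
\newenvironment{para}[1]{\begin{num}\rm{\bf #1.}}{\end{num}}
\newenvironment{bigstat}[1]{\begin{bignum}{\bf #1.}}{\end{bignum}}
\newenvironment{bigpara}[1]{\begin{bignum}\rm{\bf #1.}}{\end{bignum}}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\hfill$\square$\par\medskip}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\def\cC{\mathcal C}\def\cO{\mathcal O}\def\bP{\mathbb P}

\begin{document}

\begin{center}
{\bf\Large The rank of the Cartier operator and the genus of a curve}

\bigskip
{\em Claude. Autonomous unpublished manuscript}
\end{center}

{\def\thefootnote{\relax}
\footnote{Key words: Cartier operator, $a$-number, Hasse--Witt matrix,
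hyperelliptic curves, gonality.}}

\begin{center}{\bf Abstract}\end{center}

We prove that a smooth projective curve in characteristic $p$ whose Cartier
operator has rank $m$ has genus at most $pm+p(p-1)/2$. This was known for
$m=0$ (Ekedahl) and $m=1$ (Zhou), and it improves the general bound of Re.
We then show that for odd $p$ the coefficient of $m$ can be lowered further
in large genus. For hyperelliptic curves in odd characteristic we find the
optimal rate: the largest $a$-number in genus $g$ is $(p-1)g/2p$, up to an
error of at most $(p-1)/2$.

\section{Introduction}

\begin{bigpara}{Motivation}
Let $X$ be a smooth projective curve of genus $g$ in characteristic $p>0$.
Let $m$ be the rank of the Cartier operator on regular differentials, that
is, the rank of the Hasse--Witt matrix. The $a$-number of $X$ is $a=g-m$.
For abelian varieties of dimension $g$ all values $0\le m\le g$ occur, but for
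Jacobians a small rank forces a small genus. Ekedahl \cite{Ek} proved that
$m=0$ implies $g\le p(p-1)/2$, which is optimal. For arbitrary $m$, Re
\cite{Re} obtained
$$g\le pm+(m+1)\frac{p(p-1)}2 ,$$
and for $m=1$ Zhou \cite{Zh} lowered this to $g\le p+p(p-1)/2$. These results
leave open whether the factor $m+1$ can always be dropped. We show that it can,
and that even the resulting bound is not the best one in large genus, unless
$p=2$.
\end{bigpara}

\begin{bigpara}{Arbitrary curves}
Our first result (Theorem~\ref{main}) is that every curve satisfies
\begin{equation}\label{eq:main}
g\le pm+\frac{p(p-1)}2,\qquad\text{or equivalently}\qquad
a\le\frac{p-1}p\,g+\frac{p-1}2 .
\end{equation}
The proof uses functions whose polar parts are $p$-th powers. Choose a divisor
$D$ of degree $m$ on which no nonzero differential in the image of the Cartier
operator vanishes. A regular differential vanishing on $pD$ is then exact, and
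it stays exact when multiplied by such a function with poles in $pD$. After
adding at most $p-1$ points to $D$, there are so many of these functions that
the differential must be zero.
\end{bigpara}

\begin{bigpara}{Covers of the line}
A separable map $x:X\to\bP^1$ gives a nondegenerate bilinear form over $k(x^p)$
on the exact rational differentials, and the regular ones are isotropic. For a
hyperelliptic curve in odd characteristic, of genus $g=pq+g_0$ with
$0\le g_0<p$, this leads to
$$a\le\frac{p-1}2\,q+\min\Big(g_0,\frac{p-1}2\Big)$$
(Theorem~\ref{hyp}). The value $(p-1)q/2$ is reached or exceeded in every genus,
and the bound itself is attained in infinitely many genera. For an
indecomposable map of degree $n$ we obtain $a\le 3g/4+np/2$
(Theorem~\ref{prim}). Here the coefficient of $g$ no longer tends to $1$ as $p$
grows.
\end{bigpara}

\begin{bigpara}{Application: the slope in odd characteristic}
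Combining the two methods, we show that for each odd prime $p$ there is an
$\varepsilon_p>0$ such that
$$a\le\Big(\frac{p-1}p-\varepsilon_p\Big)g$$
for all curves of large enough genus (Theorem~\ref{slope}). For $p=2$, on the
other hand, (\ref{eq:main}) is attained in every odd genus. We do not make
$\varepsilon_p$ explicit, and we do not determine its best value.
\end{bigpara}

\begin{bigpara}{Remarks}
We claim no credit for the shape of (\ref{eq:main}). It extrapolates the
theorems of Ekedahl and Zhou, and as far as we recall it is proposed as a
conjecture in the survey \cite{vdG}. Two cases are classical. For $p=2$ it
follows from Clifford's theorem. For a curve whose general gap sequence is
$1,\dots,g$, it follows from the fact that $m$ is at least the number of gaps
divisible by $p$; see \cite{SV} for this local method. For hyperelliptic curves
with $m=1$, Elkin \cite{El} proved $g<3p/2$ and Frei \cite{Fr} proved $g<p$.
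Theorem~\ref{hyp} gives $g\le(p+1)/2$.

Functions with a pole of order $p$ and a regular differential occur in Baker's
proof of Ekedahl's theorem \cite{Ba}. Our bilinear form is the trace of Raynaud's
pairing on locally exact differentials \cite{Ra}. The study of $a$-numbers
through direct images on the base of a cover appears in \cite{BC} for
Artin--Schreier covers, and linear algebra over $k(x^3)$ is used in \cite{GTW}
for hyperelliptic curves in characteristic $3$. Apart from the standard theory
of curves, our proofs use only two quoted results, stated in the appendix.
Neither is needed for (\ref{eq:main}) or for the hyperelliptic bound.
\end{bigpara}

\begin{bigpara}{Notation}
The field $k$ is algebraically closed of characteristic $p>0$, and $X$ is a
smooth connected projective curve over $k$ of genus $g\ge1$. We write $K$ for its
function field, $\Omega$ for the space of rational differentials and $\cC$ for
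the Cartier operator. Let $H\subset\Omega$ be the space of regular
differentials, and put
$$U=\cC(H),\qquad N=H\cap\ker\cC,\qquad m=\dim U,\qquad a=\dim N .$$
For an effective divisor $D$, we denote by $H(D)$, $U(D)$, $N(D)$ the subspaces
of differentials that {\em vanish} on $D$. Dimensions are taken over $k$ unless
another field is indicated.
\end{bigpara}

\tableofcontents

\section{Arbitrary curves}

The auxiliary functions are introduced in \ref{ss:def}. In \ref{ss:stat} we
state the genus bound, together with a version relative to a divisor that is
needed in Section~\ref{s:slope}. The proofs are in \ref{ss:proof}.

\subsection{Definitions and first properties}\label{ss:def}

Recall that $\cC:\Omega\to\Omega$ is additive, that
$\cC(f^p\omega)=f\,\cC(\omega)$, and that in terms of a local parameter
$$\cC\Big(\sum c_it^i\,dt\Big)=\sum c_{pi+p-1}^{1/p}\,t^i\,dt .$$
Hence $\Res_P(\omega)=\Res_P(\cC\omega)^p$ and $\cC(H(pD))\subset U(D)$. The
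kernel of $\cC$ is $dK$, a hyperplane in the $p$-dimensional $K^p$-vector space
$\Omega$. Since $K\omega=\Omega$ for $\omega\ne0$, multiplication defines a
perfect $K^p$-bilinear pairing
\begin{equation}\label{eq:pair}
K\times\Omega\longrightarrow\Omega/dK .
\end{equation}

\begin{para}{Definitions}
Let $D$ be an effective divisor.

\noindent(1) The {\em rank} $\rk M$ of a subset $M\subset\Omega$ is the
dimension over $K^p$ of the $K^p$-span of $M$. Thus $\rk N\le p-1$.

\noindent(2) The {\em defect} of $D$ is $\delta(D)=\deg D-m+\dim U(D)$.

\noindent(3) We denote by $A(D)$ the $k$-vector space of the functions $f\in K$
that can be written at every point $P$ as $f=\xi_P^p+v_P$, with
$\xi_P\in\cO_X(D)_P$ and $v_P\in\cO_{X,P}$.
\end{para}

We have $\delta(0)=0$, and adding a point to $D$ increases the defect by $0$
or~$1$. We also have $k\subset A(D)$ and $dA(D)\subset N$.

\begin{stat}{Lemma}\label{rank}
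Let $D,E$ be effective divisors and let $M\subset H(pD)$ be a $k$-subspace. Then
$M\cap H(pD+pE)$ has codimension at most $\rk M\cdot\deg E$ in $M$.
\end{stat}

\begin{proof}
By induction we may assume that $E$ is a point $P$, of multiplicity $l\ge0$
in~$D$. The codimension is the number of integers in $[pl,pl+p-1]$ that are
orders at $P$ of elements of $M$. Differentials whose orders at $P$ are distinct
modulo $p$ are linearly independent over $K^p$.
\end{proof}

\begin{stat}{Lemma}\label{A}
Let $D$ be an effective divisor.

\noindent{\rm(i)} We have $\dim A(D)/k=\delta(D)$.

\noindent{\rm(ii)} If $H(D)=0$, then $dA(D)=N$.

\noindent{\rm(iii)} If $f\in A(D)$ and $\omega\in N(pD)$, then $f\omega\in H$ and
$\cC(f\omega)\in U(D)$.
\end{stat}

\begin{proof}
(i) The space $\Pi=\bigoplus_P\cO_X(D)_P/\cO_{X,P}$ of polar parts has dimension
$\deg D$. Raising to the $p$-th power is well defined and injective on polar
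parts. For $\xi\in\Pi$, Serre duality says that $\xi^p$ is the polar part of a
rational function if and only if, for all $\omega\in H$,
$$0=\sum_P\Res_P(\xi_P^p\,\omega)=\Big(\sum_P\Res_P(\xi_P\,\cC\omega)\Big)^p .$$
So $A(D)/k$ is in semilinear bijection with the annihilator of $U$ in $\Pi$. The
kernel of $U\to\Pi^\vee$ is $U(D)$, so this annihilator has dimension
$\deg D-(m-\dim U(D))$.

(ii) Let $dh\in N$. As $dh$ is regular, the negative exponents in the Laurent
expansions of $h$ are multiples of $p$. Thus $h\in\xi_P^p+\cO_{X,P}$ for some
$\xi_P\in K$, almost all zero. Since $H^1(X,\cO_X(D))=H(D)^\vee=0$, there is a
$u\in K$ with $\xi_P-u\in\cO_X(D)_P$ for all $P$. Then $h-u^p$ lies in $A(D)$ and
has differential $dh$.

(iii) The poles of $f$ are bounded by $pD$, so $f\omega\in H$ and
$\cC(f\omega)\in U$. At a point $P$ we have
$\cC(f\omega)=\xi_P\,\cC(\omega)+\cC(v_P\omega)=\cC(v_P\omega)$. Near $P$ the form
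$v_P\omega$ vanishes on $pD$, so its image under $\cC$ vanishes on $D$.
\end{proof}

\subsection{The genus bound: statements}\label{ss:stat}

\begin{stat}{Proposition}\label{chain}
Let $D_0$ be an effective divisor with $U(D_0)=0$. There are divisors
$D_0\le D_1\le\dots\le D_{p-1}$, with $\deg(D_{j+1}-D_j)\le1$, such that
$$\rk H(pD_j)\le p-1-j\qquad(0\le j\le p-1).$$
In particular $H(pD_{p-1})=0$.
\end{stat}

\begin{stat}{Theorem}\label{main}
Let $E$ be an effective divisor on $X$.

\noindent{\rm(i)} We have $\dim N(pE)\le(p-1)\dim U(E)+p(p-1)/2$.

\noindent{\rm(ii)} Every $k$-subspace $M\subset H(pE)$ satisfies
$\dim M\le\rk M\cdot(\dim U(E)+p-1)$.

\noindent{\rm(iii)} We have $g\le pm+p(p-1)/2$.
\end{stat}

\begin{para}{Examples}\label{sharp}
(1) The Hermitian curve $y^p+y=x^{p+1}$ has $m=0$ and $g=p(p-1)/2$, see
\cite{Ek}. So the constant term in (iii) is optimal.

\noindent(2) Let $p=2$. On $y^2+y=x^{2g+1}$, the forms $x^idx$ with $0\le i<g$ are
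a basis of $H$, and $m=\lfloor g/2\rfloor$. Thus (iii) is an equality when $g$ is
odd.
\end{para}

\subsection{The genus bound: proof}\label{ss:proof}

\begin{para}{Proof of \ref{chain}}
We first show that $N$ is the sum of the spaces $dA(D_0+P)$, for $P$ outside the
support of $D_0$. Since $U(D_0)=0$, every point added to $D_0$ increases the
defect by $1$. By \ref{A}(i), for each such $P$ there is an
$f_P\in A(D_0+P)$ with a pole at $P$. Let $Z$ be a reduced divisor disjoint from
$D_0$. The $f_P$ with $P\in Z$ are linearly independent modulo $A(D_0)$, so by
\ref{A}(i) again,
$$A(D_0+Z)=A(D_0)\oplus\bigoplus_{P\in Z}kf_P .$$
Taking $Z$ of degree greater than $2g-2$ and applying \ref{A}(ii), we get the
claim.

Let $R$ be the $K^p$-span of $N$, and let $\rho\le p-1$ be its dimension over
$K^p$. By the claim we can choose points $P_1,\dots,P_\rho$ and functions
$f_i\in A(D_0+P_i)$ such that $df_1,\dots,df_\rho$ is a basis of $R$. Put $f_0=1$.
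Since $d$ is $K^p$-linear, the functions $f_0,\dots,f_\rho$ are linearly
independent over $K^p$. Define $D_j=D_0+P_1+\dots+P_j$ for $j\le\rho$, and
$D_j=D_\rho$ for $j>\rho$.

Let $j\le\rho$ and $\omega\in H(pD_j)$. Then $\cC\omega\in U(D_j)=0$, so
$\omega\in N(pD_j)$. For $0\le i\le j$ we have $f_i\in A(D_j)$. By \ref{A}(iii),
the form $f_i\omega$ is regular and $\cC(f_i\omega)\in U(D_j)=0$. In other words,
\begin{equation}\label{eq:key}
f_0\omega,\ f_1\omega,\ \dots,\ f_j\omega\ \in\ N .
\end{equation}
Thus $H(pD_j)$ is orthogonal to $j+1$ independent elements of $K$ for the
pairing (\ref{eq:pair}), and its rank is at most $p-1-j$.

Finally take $j=\rho$. If $\omega$ were nonzero, (\ref{eq:key}) would give
$\rho+1$ elements of $R$ that are independent over $K^p$. Hence $H(pD_\rho)=0$,
which settles the cases $j>\rho$ as well.\hfill$\square$
\end{para}

\begin{para}{Proof of \ref{main}}
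Adding general points to $E$ one at a time, we find $D_0\ge E$ with $U(D_0)=0$
and $\deg(D_0-E)=\dim U(E)$. Let $D_1,\dots,D_{p-1}$ be as in \ref{chain}. By
Lemma~\ref{rank},
$$\dim N(pE)/N(pD_0)\le(p-1)\dim U(E),\qquad
\dim N(pD_j)/N(pD_{j+1})\le p-1-j .$$
Since $N(pD_{p-1})=0$, the sum of these inequalities is (i). For (ii), apply
Lemma~\ref{rank} to $M$ and the divisor $D_{p-1}-E$, whose degree is at most
$\dim U(E)+p-1$. For (iii), take $E=0$ in (i) and use $g=a+m$.\hfill$\square$
\end{para}

\section{Covers of the line}\label{s:covers}

In this section $x:X\to\bP^1$ is a separable map of degree $n$, and $\Phi$ is its
divisor of poles. We put $F=k(x^p)$. Then $[K^p:F]=n$, so $\dim_F dK=n(p-1)$.

\subsection{A bilinear form on exact differentials}

The trace $\Tr:\Omega\to\Omega_{k(x)}$ is given by
$\Tr(u\,dx)=\Tr_{K/k(x)}(u)\,dx$. It is surjective, and it commutes with $d$ and
with $\cC$. It takes regular differentials to regular differentials, so
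$\Tr(H)=0$.

\begin{para}{Definitions}
(1) For $df,\eta\in dK$, let $\beta(df,\eta)$ be the class of $\Tr(f\eta)$ in the
one-dimensional $F$-vector space $\Omega_{k(x)}/d\,k(x)$.

\noindent(2) For an integer $\lambda\ge0$, let $b(\lambda)$ be the dimension over
$F$ of the $F$-span of $N(\lambda\Phi)$. Let $t(\lambda)$ be the dimension over
$k(x)$ of the $k(x)$-span of $H(\lambda\Phi)$.
\end{para}

The form $\beta$ is well defined because $u^p\eta$ is exact for all $u\in K$. It
is $F$-bilinear, and it is skew-symmetric because $f\,dh+h\,df$ is exact. It is
nondegenerate because $\Tr(K\eta)=\Omega_{k(x)}$ for $\eta\ne0$. The functions $b$
and $t$ are nonincreasing, and they vanish for $\lambda>(2g-2)/n$.

\begin{stat}{Proposition}\label{iso}
The form $\beta$ vanishes on $N\times N$. Consequently:

\noindent{\rm(i)} $b(\lambda)\le n(p-1)/2$ and $b(\lambda)\le p(n-1)/2$.

\noindent{\rm(ii)} Suppose that $p$ is odd, and that $H(\lambda\Phi)$ lies in an
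eigenspace of an automorphism $\sigma$ of order $2$ of $K$ over $k(x)$. Then
$b(\lambda)\le n(p-1)/4$.
\end{stat}

\begin{proof}
Let $df,\eta\in N$. At each point, $f=\xi^p+v$ with $v$ regular, so
$\cC(f\eta)=\cC(v\eta)$ is regular there. Hence
$\cC\Tr(f\eta)=\Tr\cC(f\eta)=0$, that is, $\beta(df,\eta)=0$.

(i) A totally isotropic subspace has at most half the dimension of $dK$. This is
the first inequality, and it implies the second one if $p$ divides $n$.
Otherwise $\beta$ is nondegenerate on $d\,k(x)$, whose orthogonal is therefore
nondegenerate of dimension $(n-1)(p-1)$. This orthogonal contains $N$ because
$\Tr(N)=0$. So $b(\lambda)\le(n-1)(p-1)/2$.

(ii) The form $\beta$ is $\sigma$-invariant, so the two eigenspaces of $\sigma$ in
$dK$ are orthogonal and nondegenerate. The invariant one is $d(K^\sigma)$, so
both have dimension $n(p-1)/2$. One of them contains $N(\lambda\Phi)$.
\end{proof}

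\begin{stat}{Lemma}\label{sum}
We have $a\le\sum_{j\ge0}b(pj)$ and $b(\lambda)\le(p-1)\,t(\lambda)$.
\end{stat}

\begin{proof}
Let $\eta_1,\dots,\eta_s\in N(\lambda\Phi)$ be linearly dependent over $F$. We can
write a relation as $\sum h_i(x^{-p})\eta_i=0$, where the $h_i$ are polynomials
and some $h_i(0)$ is nonzero. Then $\sum h_i(0)\eta_i$ vanishes on
$(\lambda+p)\Phi$. It follows that
\begin{equation}\label{eq:step}
\dim N(\lambda\Phi)/N((\lambda+p)\Phi)\le b(\lambda),
\end{equation}
and summing over $\lambda=pj$ gives the first inequality.

Let $T$ be the $k(x)$-span of $H(\lambda\Phi)$, so that $\dim_FT=p\,t(\lambda)$. The
functions $1,x,\dots,x^{p-1}$ are a basis of $K$ over $K^p$. By (\ref{eq:pair}),
the map $\omega\mapsto(x^i\omega)_{0\le i<p}$ embeds $T$ in
$(T/T\cap dK)^{\oplus p}$. So $T\cap dK$ has codimension at least $t(\lambda)$ in
$T$ over $F$, which gives the second inequality.
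\end{proof}

\subsection{Hyperelliptic curves}

\begin{stat}{Theorem}\label{hyp}
Let $p=2r+1$ be an odd prime and $g\ge2$. Write $g=pq+g_0$ with $0\le g_0<p$. The
largest $a$-number $a_{\rm hyp}(g)$ of a hyperelliptic curve of genus $g$ over $k$
satisfies
$$rq\ \le\ a_{\rm hyp}(g)\ \le\ rq+\min(g_0,r).$$
The upper bound is attained if $g_0\in\{0,r,p-1\}$.
\end{stat}

\begin{proof}
Let $X$ be the curve $y^2=f(x)$, with $f$ squarefree of degree
$\nu\in\{2g+1,2g+2\}$. The elements of $H$ are the forms $h(x)\,dx/y$ with
$\deg h<g$, and $a$ is the number of values taken by $\deg h$ on
$N\setminus\{0\}$. Polynomials whose degrees are distinct modulo $p$ are
independent over $F$. The hyperelliptic involution acts on $H$ by $-1$, so
$b(0)\le r$ by \ref{iso}(ii). The values of $\deg h$ therefore lie in at most $r$
residue classes. Any $r$ classes contain at most $rq+\min(g_0,r)$ integers of
$[0,g-1]$, with equality for the classes $0,\dots,r-1$.

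For the lower bounds, take $f=x^\nu+1$ if $p\nmid\nu$, and $f=x^\nu+x$ if
$p\mid\nu$. These polynomials are squarefree, and the exponents occurring in
$f^r$ lie in $r+1$ classes modulo $p$. Since $x^idx/y=y^{-p}x^if^rdx$, this form is
exact for all $i$ in $p-(r+1)=r$ classes. Hence $a\ge rq$.

If $g_0\in\{0,r,p-1\}$, we can choose $\nu\equiv0$ or $1$ modulo $p$. The exponents
of $f^r$ are then congruent to $0,\dots,r$, and $x^idx/y$ is exact for
$i\equiv0,\dots,r-1$.
\end{proof}

\begin{stat}{Corollary}
In odd characteristic, a hyperelliptic curve with $m\le1$ has genus at most
$(p+1)/2$.
\end{stat}

\begin{proof}
The theorem gives $m\ge(r+1)q+\max(0,g_0-r)$. So $q=0$ and $g_0\le r+1$.
\end{proof}

\subsection{Indecomposable covers}

\begin{stat}{Theorem}\label{prim}
If there is no field strictly between $k(x)$ and $K$, then $a\le 3g/4+np/2$.
\end{stat}

\begin{proof}
Put $\nu=n-1$ and write $x_*\cO_X=\bigoplus_{i=0}^{\nu}\cO(-e_i)$, where
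$0=e_0<e_1\le\dots\le e_\nu$ and $\sum e_i=g+\nu$. By duality
$x_*\Omega^1_X=\bigoplus\cO(e_i-2)$, so $t(\lambda)$ is the number of $i$ with
$e_i\ge\lambda+2$.

We recall why $e_{i+j}\le e_i+e_j$ for $i+j\le\nu$ (compare \cite{Oh}). The
$k(x)$-span $S_i$ of $H^0(X,\cO_X(e_i\Phi))$ has dimension at least $i+1$. By
Theorem~\ref{kneser} and the hypothesis, $S_iS_j$ has dimension at least $i+j+1$.
It is spanned by sections of $\cO_X((e_i+e_j)\Phi)$, whence the inequality.

Let $\Sigma$ be the sum of the lower half of the $e_i$. This means
$e_1+\dots+e_{\nu/2}$ for even $\nu$, and
$e_1+\dots+e_{(\nu-1)/2}+\frac12e_{(\nu+1)/2}$ for odd $\nu$. Summing the
inequalities $e_i\le e_{\lfloor i/2\rfloor}+e_{\lceil i/2\rceil}$ gives
$g+\nu\le4\Sigma$. Therefore
$$\sum_{l\ge1}\min\Big(\frac\nu2,\ \#\{i:e_i\ge l\}\Big)
=g+\nu-\Sigma\le\frac34(g+\nu).$$
The term $l=1$ equals $\nu/2$. By \ref{iso}(i) and \ref{sum} we have
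$b(\lambda)\le p\min(\nu/2,t(\lambda))$. As $b$ is nonincreasing,
$$a\le b(0)+\frac1p\sum_{\lambda\ge1}b(\lambda)
\le\frac{n(p-1)}2+\frac34(g+\nu)-\frac\nu2\le\frac{3g}4+\frac{np}2 .$$
\end{proof}

\begin{para}{Example}
The coefficient $3/4$ cannot be replaced by an absolute constant smaller than
$2/3$. Let $n$ and $p$ be primes with $p+1=ns$, and consider $y^n=x^\nu+1$ with
$\nu$ prime to $pn$. A basis of $H$ consists of the forms
$$x^iy^{-j}dx=y^{-p(n-j)}\,x^i(x^\nu+1)^{p-sj}dx\qquad(0<j<n,\quad0<i+1<\nu j/n).$$
For each $j$, the form is exact when $i$ lies in certain $sj-1$ classes modulo $p$.
As $\nu\to\infty$, the lower limit of $a/g$ is thus at least
$$\frac{\sum_jj(sj-1)}{p\sum_jj}=\frac{(p+1)(2n-1)-3n}{3np},$$
and this tends to $2/3$ as $n\to\infty$.
\end{para}

\section{The slope in odd characteristic}\label{s:slope}

We now show that no sequence of curves in odd characteristic is asymptotically
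extremal for (\ref{eq:main}). In \ref{ss:gon} we prove that such curves would have
small gonality. In \ref{ss:end} we exclude small gonality by the results of
Section~\ref{s:covers}.

\subsection{Statement}

\begin{stat}{Theorem}\label{slope}
For every odd prime $p$ there exist $\varepsilon_p>0$ and $g_p$ such that every
curve of genus $g\ge g_p$ in characteristic $p$ satisfies
$a\le\big(\frac{p-1}p-\varepsilon_p\big)g$.
\end{stat}

Suppose that this is false. By \ref{main}(iii) there is then a sequence of curves
in characteristic $p$ with $g\to\infty$ and
\begin{equation}\label{eq:ext}
g=pm+o(g),\qquad a=(p-1)m+o(g).
\end{equation}
We omit the index of the sequence and freely discard finitely many terms. On
each curve we choose a map $x:X\to\bP^1$ of the smallest possible degree $n$. It is
separable by minimality, so the notation of Section~\ref{s:covers} applies.
Every effective divisor $D$ of degree less than $n$ has $h^0(D)=1$.

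\subsection{The gonality is small}\label{ss:gon}

\begin{stat}{Lemma}\label{gon}
Let $D$ be an effective divisor with $h^0(D)=1$ and $\delta(D)=p$. Put
$\mu=\dim U(D)$ and $\kappa=(p-1)m-a+2p^2$. Then
$n\lfloor(\mu-1)/\kappa\rfloor\le2g-2$.
\end{stat}

Note that $\kappa>0$ by \ref{main}(i).

\begin{proof}
If $f\in A(D)$ and $df=0$, then $f=u^p$ with $u\in H^0(X,\cO_X(D))=k$. So $dA(D)$
has dimension $p$, by \ref{A}(i). Choose $f_1,\dots,f_p\in A(D)$ whose
differentials are a $k$-basis of $dA(D)$, ordered so that $df_1,\dots,df_s$ is a
basis of their $K^p$-span. Then $s\le p-1$, and
$$f_p=c_0^p+c_1^pf_1+\dots+c_s^pf_s\qquad\text{with }c_i\in K.$$
The functions $c_1,\dots,c_s$ are not all constant, since the $df_i$ are
independent over $k$. We may assume that $c=c_1$ is not constant.

By \ref{A}(iii) we have a semilinear map
$$\theta:N(pD)\longrightarrow U(D)^{\oplus s},\qquad
\omega\longmapsto(\cC(f_1\omega),\dots,\cC(f_s\omega)).$$
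Since $\deg D=m-\mu+p$, Lemma~\ref{rank} gives $\dim N(pD)\ge a-(p-1)(m-\mu+p)$.
The kernel of $\theta$ is orthogonal to $1,f_1,\dots,f_s$ for (\ref{eq:pair}), so
its rank is at most $p-1-s$. By \ref{main}(ii), its dimension is at most
$(p-1-s)(\mu+p-1)$. Hence the image of $\theta$ has dimension at least
$s\mu-\kappa$, that is, codimension at most $\kappa$.

If $\theta(\omega)=(u,0,\dots,0)$, then
$\cC(f_p\omega)=c_0\,\cC\omega+\sum_{i\ge1}c_i\,\cC(f_i\omega)=cu$, and this lies in
$U(D)$ by \ref{A}(iii). So the subspace $U_1=\{u\in U(D):cu\in U(D)\}$ has
codimension at most $\kappa$ in $U(D)$. Define $U_{j+1}=\{u\in U_1:cu\in U_j\}$. By
induction, $U_j$ has codimension at most $j\kappa$. Take
$j=\lfloor(\mu-1)/\kappa\rfloor$, which we may assume positive. Then $U_j\ne0$, so
$c^j$ is a quotient of two regular differentials. Therefore
$jn\le j\deg c\le2g-2$.
\end{proof}

\begin{stat}{Proposition}\label{small}
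Under the assumption {\rm(\ref{eq:ext})} we have $n=o(g)$.
\end{stat}

\begin{proof}
If not, we pass to a subsequence on which $n/g$ is bounded away from $0$. We have
$\kappa=o(g)$. To contradict Lemma~\ref{gon}, it is therefore enough to find
divisors $D$ with $\deg D<n$ and $\delta(D)=p$, such that $\dim U(D)/g$ is bounded
away from $0$. We may assume that one of the following cases holds along the
whole sequence.

\smallskip\noindent{\em First case: $n\le m$.} By (\ref{eq:step}) and \ref{iso}(i)
we have $\dim N(p\Phi)\ge a-n(p-1)/2$. Then \ref{main}(i) gives
$$\dim U(\Phi)\ge\frac a{p-1}-\frac n2-\frac p2=m-\frac n2+o(g).$$
So $\delta(\Phi)\ge n/2+o(g)>p$, and there is a divisor $0\le D<\Phi$ of defect $p$.
It satisfies $\dim U(D)\ge\dim U(\Phi)\ge m/2+o(g)$.

\smallskip\noindent{\em Second case: $n>m$.} By Riemann--Roch, every effective
divisor of degree at most $m$ imposes independent conditions on $H$. We construct
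divisors $0=E_0\le E_1\le\dots\le E_p$ of degree at most $m$ such that
$$\delta(E_i)=i,\qquad\mu_i:=\dim U(E_i)\ge m/2^i .$$
Then $D=E_p$ has the required properties.

Suppose that $E_i$ is given, with $i<p$, and put $l=\lfloor\mu_i/2\rfloor+1$. For
large $g$ we have $l\ge2$ and $\deg E_i+l=m-\mu_i+i+l\le m$. So every effective
divisor $Z$ of degree $l$ imposes $l$ independent conditions on $H(E_i)$. In
particular $H(E_i)$ embeds $X$ in the projective space $\bP$ of lines in
$H(E_i)^\vee$, and $\dim\bP=a+\mu_i-i-1\ge\mu_i$.

The union of the spans of the divisors $Z$ in $\bP$ is closed, being the image of
a projective bundle over the $l$-th symmetric power of $X$. By
Theorem~\ref{secant}, its dimension is at least $\min(2l-1,\dim\bP)\ge\mu_i$. It
therefore meets the annihilator of $U(E_i)$, which is a linear subspace of
codimension $\mu_i$. Thus, for some $Z$, a nonzero linear form on $H(E_i)$ kills
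both $H(E_i+Z)$ and $U(E_i)$. This means that $Z$ imposes fewer than $l$
conditions on $U(E_i)$, so that $\delta(E_i+Z)\ge i+1$. Choose $E_{i+1}$ between
$E_i$ and $E_i+Z$ with defect exactly $i+1$. Then
$\mu_{i+1}\ge\mu_i-l+1\ge\mu_i/2$.
\end{proof}

\subsection{End of the proof}\label{ss:end}

By \ref{small}, the number $\Lambda=(2g-2)/n$ tends to infinity. Put
$$\eta=1/100,\qquad\lambda=\lfloor(1-\eta)\Lambda\rfloor,\qquad b_0=n(p-1)/2 .$$

\begin{para}{The value $b(\lambda)$ is almost maximal}
By \ref{iso}(i) and \ref{sum}, and since $b$ is nonincreasing and vanishes beyond
$\Lambda$,
$$a\le\Big(\frac\Lambda p+1\Big)b_0
-\Big(\frac{\eta\Lambda}p-1\Big)\big(b_0-b(\lambda)\big).$$
The first term on the right is $(p-1)g/p+o(g)=a+o(g)$. Hence
$\Lambda\,(b_0-b(\lambda))=o(g)$. Using \ref{sum} once more, we get
\begin{equation}\label{eq:big}
b(\lambda)=\frac{n(p-1)}2+o(n),\qquad t(\lambda)\ge\frac n2+o(n).
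\end{equation}
\end{para}

\begin{para}{Construction of an involution}
Let $L=\Omega^1_X(-\lambda\Phi)$, whose space of sections is $H(\lambda\Phi)$. By
(\ref{eq:big}) it has a nonzero section $\omega_0$, and
$0\le\deg L\le\eta(2g-2)+n$. Let $S\subset K$ be the $k(x)$-span of the quotients
$\omega/\omega_0$ with $\omega\in H(\lambda\Phi)$. It contains $1$ and has dimension
$t(\lambda)$ over $k(x)$.

We bound the dimension of the product space $S^2=SS$. Write
$x_*L^{\otimes2}=\bigoplus_{i=1}^n\cO(s_i)$. Then
$$\sum_i(s_i+1)=\chi(L^{\otimes2})\le-(1-4\eta)g+o(g).$$
For $j=\lfloor\Lambda\rfloor+1$, the bundle $L^{\otimes2}(j\Phi)$ has degree greater
than $2g-2$, so its $H^1$ vanishes. This gives $s_i+1\ge-\Lambda-1$ for all $i$. So at
least $(1-4\eta)n/2+o(n)$ of the $s_i$ are negative. The global sections of
$L^{\otimes2}$ lie in the remaining summands, and therefore
$$\dim_{k(x)}S^2\le(1/2+2\eta)n+o(n)<n .$$

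Let $K'$ be the stabilizer of $S^2$, a field between $k(x)$ and $K$. By
Theorem~\ref{kneser},
$$[K':k(x)]\ge2t(\lambda)-\dim_{k(x)}S^2\ge(1/2-2\eta)n+o(n)>n/3 .$$
Now $S^2$ is a proper $K'$-subspace of $K$ that contains $1$. It follows that
$[K:K']=2$ and $S\subset S^2=K'$. As $p$ is odd, $K'$ is the fixed field of an
automorphism $\sigma$ of order $2$.
\end{para}

\begin{para}{Conclusion}
Since $\sigma$ fixes $x$, it preserves $H(\lambda\Phi)$ and has an eigenvector
there. The quotient of any two nonzero elements of $H(\lambda\Phi)$ lies in $K'$.
Hence all of $H(\lambda\Phi)$ lies in one eigenspace of $\sigma$. By \ref{iso}(ii) we
obtain $b(\lambda)\le n(p-1)/4$, which contradicts (\ref{eq:big}). This proves
Theorem~\ref{slope}.\hfill$\square$
\end{para}

\appendix
\section{Products of subspaces and secant varieties}

We state the two results quoted in the text. Both hold in every characteristic.
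The first is the linear analogue of Kneser's addition theorem, due to Hou, Leung
and Xiang \cite{HLX}. For the second, see \cite{Ad}.

\begin{bigstat}{Theorem}\label{kneser}
Let $K/K_0$ be a finite separable field extension, and let $S,T$ be nonzero
$K_0$-subspaces of $K$. Let $ST$ be the $K_0$-span of the products of an element
of $S$ and an element of $T$, and let $K'$ be the field
$\{u\in K:uST\subset ST\}$. Then
$$\dim_{K_0}ST\ge\dim_{K_0}S+\dim_{K_0}T-[K':K_0].$$
\end{bigstat}

\begin{bigstat}{Theorem}\label{secant}
Let $X\subset\bP^r$ be an integral curve over an algebraically closed field, not
contained in a hyperplane. The closure of the union of the linear spans of $l$
points of $X$ has dimension $\min(2l-1,r)$.
\end{bigstat}

\end{document}
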